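\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks]{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\Pb{\mathbf P}
\def\Eb{\mathbf E}
\def\one{\mathbf 1}
\DeclareMathOperator{\Cr}{cr}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}
\newcommand{\step}[1]{\smallskip\noindent{\rm(#1)}\ }

\title{A Brunn--Minkowski inequality in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Brunn--Minkowski inequality for percolation and for random-cluster models with $q\ge1$, in every dimension and at every density. In the plane, it implies that Steiner symmetrization increases crossing probabilities, and that connection probabilities across an $x$-monotone region are log-concave.
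\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The chance that a random path gets through a domain tends to improve when the domain is \emph{averaged}. For Brownian motion, this principle takes the form of the Brascamp--Lieb log-concavity theorem~\cite{BL} and of the symmetrization inequalities of potential theory~\cite{PS}. On the lattice, Chan, Pak and Panova~\cite{CPP} showed that a random walk crossing a planar region has a log-concave exit distribution. In all these results the problem is linear: the probability is a sum over individual paths. In \emph{percolation} there is no such sum, and even the natural analogue of the reflection principle is false on general graphs~\cite{GPZ}.

In this paper we show that the averaging principle holds nonetheless, as an exact inequality on finite pieces of the lattice. Our main result is Theorem~\ref{t:main}. It applies in every dimension, to undirected and directed percolation and to the Ising and Potts models, and it requires no convexity or monotonicity of the domains. We begin with its planar consequences, which are the easiest to visualize.

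\smallskip

Fix $m\ge1$. The \defn{cells} are the squares $(i,j):=[i-1,i]\times[j-1,j]$, where $0\le i\le m+1$ and $j\in\zz$. A \defn{wall} is a self-avoiding lattice path in the strip $[0,m]\times\rr$ from its left side to its right side, prolonged by one horizontal edge at each end. Every cell lies either below or above the wall. The \defn{height} of the wall in column~$i$ is
$$\#\bigl\{j>0:\ (i,j)\text{ is below}\bigr\}\ -\ \#\bigl\{j\le0:\ (i,j)\text{ is above}\bigr\}.$$
A \defn{region} $\Ga$ is given by two walls $\eta_-,\eta_+$, such that all cells below $\eta_-$ are below $\eta_+$. It consists of the lattice edges in the strip, except for those whose two adjacent cells are both below $\eta_-$ or both above $\eta_+$. The walls may touch each other and may have overhangs. Their heights form two vectors $f\le g$, indexed by $0,\ldots,m+1$. Conversely, any two integer vectors $f\le g$ are the heights of a unique region $\Ga(f,g)$ with $x$-monotone walls.

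Let every edge be open with probability $p$, independently. The \defn{crossing probability} $\Cr(\Ga)$ is the probability that an open path in $\Ga$ joins the two ends
$$\al:=\{0\}\times[f_0,g_0]\qquad\text{and}\qquad \be:=\{m\}\times[f_{m+1},g_{m+1}].$$

\begin{thm}[{\rm Special case of Theorem~\ref{t:main}}]\label{t:BM}
Let $\Ga$ and $\Ga'$ be regions with heights $(f,g)$ and $(f',g')$. Then, for all $p\in[0,1]$,
$$\Cr(\Ga)\,\Cr(\Ga')\ \le\ \Cr\Ga\Bigl(\fl{\tfrac{f+f'}2},\fl{\tfrac{g+g'}2}\Bigr)\cdot\Cr\Ga\Bigl(\ce{\tfrac{f+f'}2},\ce{\tfrac{g+g'}2}\Bigr),$$
where rounding is done in each coordinate.
\end{thm}

The vector $w:=g-f$ counts the cells between the walls in each column. Stacking these cells around the $x$-axis gives the \defn{Steiner symmetrization} $\Ga^\sharp:=\Ga(-\ce{w/2},\fl{w/2})$.

\begin{cor}\label{c:steiner}
For every region $\Ga$ and all $p\in[0,1]$, we have \ $\Cr(\Ga)\le\Cr(\Ga^\sharp)$.
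\end{cor}

If we move the ends and keep the rest of the region fixed, we obtain an analogue of the main theorem of~\cite{CPP} for interacting models. Recall that the \defn{random-cluster measure} $\phi$ on a finite graph gives a set of edges $\om$ probability proportional to $q^{k(\om)}\prod_{e\in\om}v_e$, where $k(\om)$ is the number of connected components.

\begin{thm}\label{t:LC}
Let $\Ga$ be the part of the square lattice covered by rectangles $[i-1,i]\times[f_i,g_i]$, $1\le i\le m$, such that consecutive rectangles intersect. Let $\phi$ be the random-cluster measure on $\Ga$ with $q\ge1$, and with weights $v_e>0$ invariant under vertical shifts. For $a\in[f_1,g_1]$ and $b\in[f_m,g_m]$, let $\tau(a,b):=\phi\bigl[(0,a)\leftrightarrow(m,b)\bigr]$. Then
$$\tau(a,b)\,\tau(a',b')\ \le\ \tau\Bigl(\fl{\tfrac{a+a'}2},\fl{\tfrac{b+b'}2}\Bigr)\,\tau\Bigl(\ce{\tfrac{a+a'}2},\ce{\tfrac{b+b'}2}\Bigr).$$
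In particular, \ $\tau(a,b)^2\ge\tau(a,b+1)\,\tau(a,b-1)$ \ for all \ $f_m<b<g_m$.
\end{thm}

For $q=1$ this is percolation, and for $q=2,3,\ldots$ the function $\tau$ is the spin correlation of the Ising and Potts models. In all cases the correlation across the region is therefore \emph{unimodal}, at every temperature.

In Section~\ref{sec:gen} we show that infection probabilities of the contact process are log-concave, and prove symmetrization and isoperimetric inequalities in all dimensions. The proofs build on a conditional correlation argument of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}, see $\S$\ref{ss:BHK}.

\bigskip

\section{The main inequality}\label{sec:main}

Let $H$ be a finite set, and let $G$ be a locally finite graph with vertex set $V=H\times\zz$. Under $\Pb$, each edge $e$ is open with probability $p_e$, independently. We assume that $G$ and the probabilities $p_e$ are invariant under the shift $(x,y)\mapsto(x,y+1)$. We treat two settings at once:

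\smallskip
$\circ$ \ $G$ is undirected and $q\ge1$,

$\circ$ \ $G$ is directed and $q=1$.
\smallskip

We say that $A\subset V$ is \defn{low} if $\{y\le-L\}\subseteq A\subseteq\{y\le L\}$ for some $L$. Its \defn{height} is the function on $H$ given by
$$x\ \mapsto\ \#\{y>0:(x,y)\in A\}\,-\,\#\{y\le0:(x,y)\notin A\}.$$
A \defn{condenser} is a pair $K=(A,C)$ of low sets with $A\subseteq C$. Its \defn{plates} are $A$ and $B:=V\smallsetminus C$, and the finitely many vertices in $C\smallsetminus A$ are called \defn{free}. Define
$$Z(K)\ :=\ \Eb\bigl[\,q^{\kappa}\,\one\{\text{there is no open path from $A$ to $B$}\}\bigr],$$
where $\kappa$ is the number of open clusters consisting only of free vertices. For $q=1$ the factor $q^\kappa$ is omitted, and $Z(K)$ is the probability that the plates are disconnected. Clearly, $Z(K+t)=Z(K)$ for every vertical translate $K+t$.

For integer functions $f\le g$ on $H$, let $K(f,g)$ be the condenser with $A=\{y\le f(x)\}$ and $C=\{y\le g(x)\}$. We write $Z(f,g):=Z(K(f,g))$.

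\begin{thm}[{\rm Main theorem}]\label{t:main}
Let $K_i=(A_i,C_i)$, $1\le i\le n$, be arbitrary condensers. Let $F$ be the sum of the heights of $A_1,\ldots,A_n$, and let $\overline F$ be the sum of the heights of $C_1,\ldots,C_n$. Then
$$\prod_{i=1}^n Z(K_i)\ \le\ \prod_{r=0}^{n-1}Z\Bigl(\fl{\tfrac{F+r}n},\fl{\tfrac{\overline F+r}n}\Bigr).$$
\end{thm}

As in the classical Brunn--Minkowski inequality, one side depends only on volumes, here taken column by column. Already the case $n=1$ is nontrivial: it says that $Z$ can only increase when all overhangs and islands of the plates are compressed away.

Both sides are polynomials in the $p_e$, so for the rest of this section we assume that $0<p_e<1$. Then $Z(K)>0$ for all $K$.

\smallskip

Write $K\le K'$ if $A\subseteq A'$ and $C\subseteq C'$. This order is a lattice, with meet $\wedge$ and join $\vee$ given by intersection and union in both coordinates. Let $\mu_K$ be the probability measure whose density with respect to $\Pb$ is proportional to the random variable in the definition of $Z(K)$. Denote by $S$ the set of vertices reachable from $A$ by open paths, and by $T$ the set of vertices from which $B$ is reachable. Under $\mu_K$, the sets $S\supseteq A$ and $T\supseteq B$ are disjoint, so they take finitely many values.

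\begin{lemma}[{\rm cf.~\cite{BHK}}]\label{l:coupling}
Let $K\le K'$. There is a coupling of $(S,T)$ under $\mu_K$ with $(S',T')$ under $\mu_{K'}$, such that $S\subseteq S'$ and $T\supseteq T'$.
\end{lemma}

We use the FKG inequality \cite[Thm~3.8]{Gri}: increasing functions are positively correlated under a product measure, and under a random-cluster measure with $q\ge1$ on a finite graph. Thus, multiplying such a measure by an increasing density raises it stochastically, while conditioning on a decreasing event lowers it.

\begin{proof}[Proof of Lemma~\ref{l:coupling}]
We resample $S$ and $T$ in turn, and check that both updates are monotone.

\step{1} Let $W$ be a low set disjoint from $B$. On configurations of the graph $G-W$, consider the measure $\pi_{W,B}$ with density proportional to $q^{\#\{\text{clusters which miss }B\}}$. Only finitely many edges have an endpoint outside of $B$. On these edges $\pi_{W,B}$ is a product measure if $q=1$, and a random-cluster measure with $B$ contracted to a point otherwise. Let $\nu_{W,B}$ be the law under $\pi_{W,B}$ of the set of vertices from which $B$ is reachable.

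The event $\{S=W\}$ does not involve the edges of $G-W$. On this event there is no open path from $A$ to $B$, no open path to $B$ visits $W$, and no cluster counted by $\kappa$ meets $W$. Therefore, under $\mu_K$, the conditional law of $T$ given $S=W$ is $\nu_{W,B}$.

\step{2} Suppose that $W\subseteq W'$ and $B\supseteq B'$, where $W\cap B=W'\cap B'=\varnothing$. We claim that
$$\nu_{W,B}\ \succeq\ \nu_{W,B'}\ \succeq\ \nu_{W',B'}$$
in the stochastic order by inclusion. Let $N$ be the number of clusters in $G-W$ which meet $B$ and miss $B'$. Opening an edge cannot increase $N$. The density of $\pi_{W,B}$ with respect to $\pi_{W,B'}$ is proportional to the increasing function $q^{-N}$. Since a vertex which reaches $B'$ also reaches $B$, the first relation follows. For the second, note that $\pi_{W',B'}$ is obtained from $\pi_{W,B'}$ by conditioning all edges at $W'\smallsetminus W$ to be closed.

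After exchanging the plates and reversing the edges, the same statements hold for the conditional law of $S$ given~$T$.

\step{3} Consider the Markov chain on pairs of disjoint sets $S\supseteq A$, $T\supseteq B$, whose step resamples $T$ given $S$, and then $S$ given the new $T$. The law of $(S,T)$ under $\mu_K$ is stationary. The state $(A,B)$ can be reached from every state in one step, so the chain converges to this law.

Start the chains for $K$ and $K'$ at $(A,B)$ and $(A',B')$. The relations $S\subseteq S'$ and $T\supseteq T'$ hold initially. By (2), each update can be coupled so as to preserve them. Any subsequential limit of the joint laws is the desired coupling.
\end{proof}

\begin{lemma}\label{l:lattice}
For all condensers $K$ and $K'$, we have \ $Z(K)\,Z(K')\le Z(K\wedge K')\,Z(K\vee K')$.
\end{lemma}

\begin{proof}
Let $v$ be a free vertex of $K=(A,C)$, and take a configuration in which the plates are disconnected. They remain disconnected after $v$ is added to $A$ if and only if $v\notin T$. In this case $\kappa$ is unchanged if $v\in S$, and drops by one otherwise. This gives the first of the following identities, and the second is symmetric:
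\begin{align*}
\frac{Z(A+v,\,C)}{Z(A,C)}\ &=\ \frac1q\,\mu_K[v\notin T]+\Bigl(1-\frac1q\Bigr)\mu_K[v\in S],\\
\frac{Z(A,\,C-v)}{Z(A,C)}\ &=\ \frac1q\,\mu_K[v\notin S]+\Bigl(1-\frac1q\Bigr)\mu_K[v\in T].
\end{align*}
By Lemma~\ref{l:coupling}, the first ratio increases with $K$ and the second decreases. Hence, when the same new vertex is added to the same coordinate of two comparable condensers, the value of $Z$ for the larger condenser is multiplied by the larger factor.

Now start with the comparable pair $K\wedge K'\le K'$. Add the vertices of $C\smallsetminus C'$, one at a time, to the second coordinates of both. Then add the vertices of $A\smallsetminus A'$ to the first coordinates of both. At every stage we have two comparable condensers, and we end with $K\le K\vee K'$. Multiplying the factors, we get
$$\frac{Z(K)}{Z(K\wedge K')}\ \le\ \frac{Z(K\vee K')}{Z(K')}\,,$$
as desired.
\end{proof}

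\begin{proof}[Proof of Theorem~\ref{t:main}]
We form a tall pile of translates of the given condensers, and sort it. Away from the top and the bottom of the pile, the result depends only on the heights.

\step{0} Take any family of condensers $J_1,\ldots,J_N$. Let $A^{(j)}$ be the set of vertices which lie in at least $j$ of their first coordinates. Define $C^{(j)}$ in the same way from the second coordinates, and let $J^{(j)}:=(A^{(j)},C^{(j)})$. Then
\begin{equation}\label{eq:sort}
\prod_{j=1}^N Z(J_j)\ \le\ \prod_{j=1}^N Z\bigl(J^{(j)}\bigr).
\end{equation}
Indeed, as long as the family has two incomparable members, replace them by their meet and join. By Lemma~\ref{l:lattice}, the product does not decrease. The number of first (or second) coordinates containing a given vertex does not change, so only finitely many families can appear. Define the size of a condenser to be the sum of all values of its two heights. Each replacement strictly increases the sum of the squares of the sizes, so the process stops. The final family is a chain, and therefore it is $J^{(1)}\ge\ldots\ge J^{(N)}$.

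\step{1} Choose $L\ge1$ such that $\{y\le-L\}\subseteq A_i\subseteq C_i\subseteq\{y\le L\}$ for all $i$, and let $M>4L$. We apply \eqref{eq:sort} to the $nM$ condensers
$$K_i+t,\qquad\text{where}\quad 1\le i\le n,\quad 1\le t\le M.$$
Every index $1\le j\le nM$ can be written uniquely as
$$j=n(M+1-s)-r,\qquad\text{where}\quad 1\le s\le M,\quad 0\le r<n.$$

\step{2} A vertex $(x,y)$ with $y\le s-L$ lies in $A_i+t$ for all $t\ge s$, that is, in at least $n(M+1-s)\ge j$ of these sets. A vertex with $y>s+L$ can lie in $C_i+t$ only for $t>s$, that is, in at most $n(M-s)<j$ of these sets. Thus
\begin{equation}\label{eq:sandwich}
\{y\le s-L\}\ \subseteq\ A^{(j)}\ \subseteq\ C^{(j)}\ \subseteq\ \{y\le s+L\}.
\end{equation}
In particular, $Z(J^{(j)})\le q^{2L|H|}$ for all $j$.

\step{3} Suppose now that $2L\le s\le M-2L$, and let $s-L<y\le s+L$. Then $y-1\ge L$ and $y-M\le-L$. Writing $f_i$ for the height of $A_i$, we obtain
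$$\#\bigl\{1\le t\le M:\ (x,y)\in A_i+t\bigr\}\ =\ \#\bigl\{y-M\le y'\le y-1:\ (x,y')\in A_i\bigr\}\ =\ f_i(x)+M+1-y.$$
Summing over $i$, we see that $(x,y)\in A^{(j)}$ if and only if $F(x)+n(M+1-y)\ge j$. This is equivalent to
$$y\ \le\ s+\fl{\tfrac{F(x)+r}n}.$$
The rounded term lies in $[-L,L]$, so by \eqref{eq:sandwich} the same criterion is valid for all other $y$. The computation for $C^{(j)}$ is identical. We conclude that
$$J^{(j)}=K^\ast_r+s,\qquad\text{where}\quad K^\ast_r:=K\Bigl(\fl{\tfrac{F+r}n},\fl{\tfrac{\overline F+r}n}\Bigr).$$

\step{4} Step (3) covers $M-4L+1$ values of $s$, and step (2) bounds the factors for the remaining $4L-1$ values. Since $Z$ is shift invariant, \eqref{eq:sort} gives
$$\Bigl(\prod_{i=1}^nZ(K_i)\Bigr)^{M}\ \le\ q^{8nL^2|H|}\ \Bigl(\prod_{r=0}^{n-1}Z(K_r^\ast)\Bigr)^{M-4L+1}.$$
Take $M$-th roots and let $M\to\infty$.
\end{proof}

\bigskip

\section{Proofs of the planar results}\label{sec:planar}

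In the plane, crossing a region is the same as disconnecting two plates in the dual graph. With later applications in mind, we allow the two orientations of an edge to have different states; open paths must then follow open arcs. In undirected models, the two orientations are open or closed together.

The vertices of the \defn{dual graph} $G$ are the cells, so that $H=\{0,\ldots,m+1\}$. There is an arc $u\to v$ whenever the cells $u$ and $v$ share an edge which lies in the strip $[0,m]\times\rr$. Orient this edge so that $u$ is on its right. We declare $u\to v$ open if and only if the resulting arc of $\zz^2$ is closed.

For a region $\Ga$, let $A$ and $C$ be the sets of cells below $\eta_-$ and below $\eta_+$, respectively. Then $K_\Ga:=(A,C)$ is a condenser with the same heights as $\Ga$, and $K_{\Ga(f,g)}=K(f,g)$.

\begin{lemma}\label{l:dual}
There is an open path in $\Ga$ from $\al$ to $\be$ if and only if there is no open dual path from $A$ to~$B$.
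\end{lemma}

\begin{proof}
Take a self-avoiding open path in $\Ga$ from $\al$ to $\be$, and prolong it to a wall $\gamma$. No edge of $\gamma$ separates two cells of $A$, or two cells of $B$. Each of the sets $A$, $B$ is connected through common edges of its cells, being one side of a wall. Hence $A$ lies below $\gamma$ and $B$ lies above it. A dual path from $A$ to $B$ must then contain an arc from a cell below $\gamma$ to a cell above it, and such an arc is closed.

Conversely, suppose that the set $S$ of cells reachable from $A$ misses $B$. Orient every edge between $S$ and a cell outside of $S$ so that $S$ is on its right. Those of the resulting arcs which lie in the strip are open and belong to $\Ga$. At each lattice point of the strip, the in-degree is equal to the out-degree. In column $0$, the arcs lie at heights in $[f_0,g_0]$, and those pointing right outnumber those pointing left by one. The same holds in column $m+1$, with heights in $[f_{m+1},g_{m+1}]$. The arcs thus form a flow of value one, which contains a path from the line $x=-1$ to the line $x=m+1$. A part of this path is an open path in $\Ga$ from $\al$ to $\be$.
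\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BM}]
By Lemma~\ref{l:dual}, we have $\Cr(\Ga)=Z(K_\Ga)$ for the dual graph with $q=1$. Apply Theorem~\ref{t:main} with $n=2$, and note that $\fl{(F+1)/2}=\ce{F/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:steiner}]
Let $\Ga'$ be the mirror image of $\Ga$ in the $x$-axis. It has heights $(-g,-f)$ and the same crossing probability as $\Ga$. Theorem~\ref{t:BM} gives
$$\Cr(\Ga)^2\ \le\ \Cr\Ga\bigl(-\ce{w/2},\fl{w/2}\bigr)\cdot\Cr\Ga\bigl(-\fl{w/2},\ce{w/2}\bigr).$$
The regions on the right are $\Ga^\sharp$ and its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LC}]
Extend $f$ and $g$ by $f_0=g_0=a$ and $f_{m+1}=g_{m+1}=b$. For all $a,b$ as in the theorem, the region $\Ga(f,g)$ has the same edges as $\Ga$, and its ends are the points $(0,a)$ and $(m,b)$. Consider percolation with probabilities $v_e/(q+v_e)$, and let $\om$ be the set of open edges of $\Ga$. (Edges of the strip with no vertical translate in $\Ga$ play no role.)

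The free cells of $K(f,g)$ are the cells inside $\Ga$. All other cells lie in the unbounded face of the plane graph $\om$. Hence the dual clusters consisting of free cells are exactly the bounded faces of $\om$. By Euler's formula, $\kappa=|\om|+k(\om)-|V(\Ga)|$. It follows that $\Pb(\om)\,q^\kappa$ is proportional to $q^{k(\om)}\prod_{e\in\om}v_e$. By Lemma~\ref{l:dual},
$$Z(f,g)\ =\ \Eb[q^\kappa]\cdot\tau(a,b),$$
where the first factor does not depend on $a$ and $b$. Now apply Theorem~\ref{t:main} with $n=2$ to the condensers corresponding to $(a,b)$ and $(a',b')$. Averaging leaves the columns $1,\ldots,m$ unchanged, so the factors $\Eb[q^\kappa]$ cancel.
\end{proof}

\bigskip

\section{An example and some subtleties}

Let $m=2$, and let $\Ga$ consist of the squares $[0,1]^2$ and $[1,2]^2$, with their outer vertical sides as the ends. Then $\Ga^\sharp$ is a $2\times1$ rectangle, and
$$\Cr(\Ga)=(p+p^2-p^3)^2,\qquad \Cr(\Ga^\sharp)=2p^2+2p^3-5p^4+2p^5.$$
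At $p=\frac12$ these are $\frac{25}{64}$ and $\frac12$. Note that $\Ga^\sharp$ has \emph{fewer} edges than $\Ga$, so Corollary~\ref{c:steiner} does not come from an inclusion of graphs. Several features of the proof deserve an explanation.

\step{\textit{i}} The intersection of two connected plates with overhangs can be disconnected. Sorting can thus lead outside the class of regions, and general condensers are needed even in the plane.

\step{\textit{ii}} The extreme members of the sorted pile can have the wrong heights. For example, let $|H|=1$ and $A=\{y\le0\}\cup\{3\}$, a set of height~$1$. For $M\ge3$, the union of $A+1,\ldots,A+M$ has height $M+3$ rather than $M+1$. The limit $M\to\infty$ removes this error.

\step{\textit{iii}} Lemma~\ref{l:lattice} is false for $q<1$. Suppose that the only free vertices $u,v$ are joined by an edge, and have no other edges. Take $K=(A+u,C)$ and $K'=(A+v,C)$. Up to a positive factor, the right side of the lemma minus the left side is
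$$\bigl(pq+(1-p)q^2\bigr)-\bigl(p+(1-p)q\bigr)^2\ =\ p\,(q-1)\bigl(p+(1-p)q\bigr).$$

\step{\textit{iv}} For $q>1$, the quantity $Z$ is a partition function, and the constant which turns it into a probability depends on the region. For this reason, the region varies in Theorem~\ref{t:BM} but is fixed in Theorem~\ref{t:LC}.

\bigskip

\section{Generalizations and applications}\label{sec:gen}

\subsection{Directed percolation}\label{ss:dir}
Let all arcs of $\zz^2$ be open independently. We say that their probabilities are \defn{$y$-invariant} if they depend only on the direction of the arc and on its horizontal position. This parallels the class of walks in \cite[\S4.1]{CPP}, and includes oriented percolation.

\begin{thm}\label{t:dir}
Theorem~\ref{t:BM} holds for directed percolation with $y$-invariant probabilities. If the upward and downward probabilities agree on every vertical line, then Corollary~\ref{c:steiner} holds as well.
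\end{thm}

\begin{proof}
The dual arcs are independent, with shift invariant probabilities. Combine Lemma~\ref{l:dual} with the directed case of Theorem~\ref{t:main}. The extra assumption ensures that mirror images have equal crossing probabilities, which is all that the proof of Corollary~\ref{c:steiner} requires.
\end{proof}

\begin{ex}\label{ex:paths}
Let $\Ga$ be as in Theorem~\ref{t:LC}. Give the arcs $(1,0)$ and $(0,1)$ probability $p$, and close all other arcs. Let $N(a,b)$ be the number of monotone lattice paths in $\Ga$ from $(0,a)$ to $(m,b)$. As $p\to0$, these points are connected with probability $(N(a,b)+o(1))\,p^{m+b-a}$. Theorem~\ref{t:dir} then shows that $N(a,b)$ is log-concave in $b$. This is the lattice path inequality behind the Stanley inequality for posets of width two, cf.~\cite[\S5.1]{CPP}.
\end{ex}

\subsection{Contact process}\label{ss:contact}
In the \defn{contact process} on $\zz$, an infected site recovers at rate $1$, and infects its right and left neighbors at rates $\lambda_+$ and $\lambda_-$. Start with a single infected site at the origin, and let $u_t(k)$ be the probability that $k$ is infected at time $t$.

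\begin{cor}\label{c:contact}
For all $\lambda_\pm\ge0$ and $t\ge0$, we have
$$u_t(k)^2\ \ge\ u_t(k+1)\,u_t(k-1)\qquad\text{for all \ $k\in\zz$}.$$
\end{cor}

\begin{proof}
Fix $N>|k|$, take $m$ large, and let $\delta:=t/m$. Consider directed percolation in $[0,m]\times[-N,N]$. Arcs pointing right have probability $1-\delta$. On the lines $x=1,\ldots,m$, arcs pointing up and down have probabilities $\lambda_+\delta$ and $\lambda_-\delta$. All other arcs are closed. By Theorem~\ref{t:dir}, the probability of an open path from the origin to $(m,k)$ is log-concave in $k$.

The sets $\{y:(i,y)\text{ is reachable from the origin}\}$, for $i=0,\ldots,m$, form a Markov chain. Its transition matrix is $I+\delta Q+O(\delta^2)$, where $Q$ is the generator of the contact process on $[-N,N]$. The $m$-th power of this matrix tends to $e^{tQ}$, which proves the inequality on $[-N,N]$. As $N\to\infty$, the infection probabilities increase to $u_t(k)$.
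\end{proof}

\subsection{Symmetrization in all dimensions}\label{ss:sym}
We return to the notation of Section~\ref{sec:main}.

\begin{cor}\label{c:sym}
Suppose that $G$ is undirected, $q\ge1$, and that $G$ and the probabilities $p_e$ are also invariant under the reflection $\rho:(x,y)\mapsto(x,1-y)$. If a condenser $K$ has $w(x)$ free vertices in column $x$, then
$$Z(K)\ \le\ Z\bigl(-\ce{w/2},\fl{w/2}\bigr).$$
\end{cor}

\begin{proof}
Let $K$ have heights $(f,g)$. The condenser with lower plate $\rho(B)$ and upper plate $\rho(A)$ has heights $(-g,-f)$ and the same value of $Z$. Apply Theorem~\ref{t:main} to these two condensers. The two factors on the right are equal, again by reflection.
\end{proof}

\begin{ex}
For an integer $q\ge2$, color the plates $A$ and $B$ with colors $1$ and $2$, and give each free cluster one of $q$ colors. Summing over the edge configurations first, we get the \defn{Potts partition function}
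$$Z(K)\ =\ \sum_\sigma\ \prod_{uv:\ \sigma(u)\ne\sigma(v)}(1-p_{uv}),$$
where $\sigma:V\to\{1,\ldots,q\}$ is equal to $1$ on $A$ and to $2$ on $B$. Now take a box of even height in $\zz^d$. Impose color $1$ below it, color $2$ above it, and an arbitrary pattern of these two colors along its sides. The side columns have $w=0$, and we omit all edges with both endpoints in such columns. Corollary~\ref{c:sym} shows that, at every temperature, the partition function is maximized by the flat \emph{Dobrushin boundary condition}: color $1$ on the lower half and color $2$ on the upper half.
\end{ex}

\subsection{Isoperimetric inequality}\label{ss:iso}
One can think of $-\log Z(K)$ as the \emph{capacity} of the condenser. Let $z(w):=Z(0,w)$ be the value for two flat plates separated by $w$ free layers. By Theorem~\ref{t:main}, the sequence $\{z(w)\}$ is always log-concave. The next result shows that flat plates have the least capacity for a given volume. It applies, for example, when $H$ is a discrete torus of any dimension.

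\begin{cor}\label{c:iso}
Let $G$ be the Cartesian product of a finite vertex-transitive graph $H$ with $\zz$. Let $q\ge1$, and let all $p_e$ be equal. If a condenser $K$ has $w|H|$ free vertices, where $w\in\zz$, then \ $Z(K)\le z(w)$.
\end{cor}

\begin{proof}
Let $K$ have heights $(f,g)$, and let $n:=|H|$. By Theorem~\ref{t:main}, we have $Z(K)\le Z(f,g)$. List the values of $f$ and of $g$ in increasing order, as $f_{(j)}$ and $g_{(j)}$, $1\le j\le n$. Apply \eqref{eq:sort} to the images of $K(f,g)$ under all automorphisms of $H$. By transitivity, every column sees the same multiset of heights, so all sorted condensers are flat. This gives
$$Z(f,g)^n\ \le\ \prod_{j=1}^n z\bigl(g_{(j)}-f_{(j)}\bigr).$$
The arguments on the right add up to $nw$. By Theorem~\ref{t:main} once more, the product is at most $z(w)^n$.
\end{proof}

\bigskip

\section{Final remarks}\label{sec:finrem}

\subsection{}\label{ss:CPP}
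This work started from~\cite{CPP}, where one of two paths is shifted vertically and the tails are then exchanged at an intersection point. We keep the shift, and Lemma~\ref{l:lattice} takes the place of the exchange. Example~\ref{ex:paths} recovers the case of monotone paths. The theorem of~\cite{CPP} for walks with loops is not a special case of our results, and our proof is not injective.

\subsection{}\label{ss:BHK}
Correlation inequalities conditioned on disconnection originate with van den Berg and Kahn~\cite{BK}. They were extended to pairs of clusters, to random-cluster measures and to directed graphs in~\cite{BHK}. The alternating resampling in the proof of Lemma~\ref{l:coupling} is taken from that paper. Lemmas~\ref{l:coupling} and~\ref{l:lattice} should be regarded as a form of its results; we included the proofs to have one statement for both settings.

\subsection{}\label{ss:shift}
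For functions on $\zz^n$, it is well known that log-supermodularity and shift invariance together imply midpoint log-concavity. This is the theory of \emph{$L$-convex functions}~\cite{Mur}, and the same mechanism appears in Sheffield's work on random surfaces~\cite{She}. The sorting inequality~\eqref{eq:sort} goes back to Lorentz~\cite{Lor}. Sorting the whole pile of translates is what allows us to treat plates which are not graphs of functions. To our knowledge, Theorem~\ref{t:main} is new, as are the resulting symmetrization and log-concavity inequalities for percolation and the contact process.

\subsection{}\label{ss:hist}
Gray~\cite{Gray} proved that in the symmetric contact process, $u_t(k)$ is nonincreasing in $|k|$. See~\cite{AS,AG} for oriented percolation. A positive, symmetric and log-concave sequence is nonincreasing in $|k|$, so Corollary~\ref{c:contact} strengthens Gray's theorem. It also gives unimodality when $\lambda_+\ne\lambda_-$. For the Ising model, Lis~\cite{Lis} showed that boundary correlations on planar graphs are totally nonnegative, which implies log-concavity across a straight infinite strip.

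\subsection{}\label{ss:cont}
Corollaries~\ref{c:steiner} and~\ref{c:iso} are modeled on the inequalities for electrostatic capacity in~\cite{PS}; see~\cite{Pru} for difference equations on graphs. For critical site percolation on the triangular lattice, crossing probabilities converge to a function of the conformal modulus~\cite{Smi}, so the classical theory applies in the scaling limit. Our inequalities need neither criticality nor a limit.

\subsection{}\label{ss:open}
The method requires both ends of the crossing to lie on the boundary. In particular, it does not settle whether $\Pb[(0,0)\leftrightarrow(n,0)]$ in the whole of $\zz^2$ decreases in $n$ for every $p$, see~\cite{LPS}. We also do not know whether Theorem~\ref{t:LC} holds for $0<q<1$, where Lemma~\ref{l:lattice} fails.

\end{document}
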